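\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\newcommand{\kB}{k_{\mathrm{B}}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cD}{{\cal D}}
\newcommand{\E}{{\mathrm E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large \bf Simulation of Magnetization Switching with Exact Equilibrium
and Uniform Second-Order Accuracy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
Pacs-numbers: 75.10.Hk; 75.40.Mg; 75.40.Gb

\section*{Abstract}
A time quantified simulation method is constructed for classical spin
models of nanoparticles with exchange, anisotropy and dipolar coupling.
It is explicit, has no rejections, includes precession, and moves all $N$
spins in $O(N\log N)$ operations. The Boltzmann distribution is exactly
invariant for every time step $\Delta t$. We prove that the method
reproduces the stochastic Landau-Lifshitz equation to second order. For
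thermally activated reversal, the error of the switching curve and the
relative error of its characteristic time are at most
$C(\omega\Delta t)^2$. Here $\omega$ is set by the largest local field,
and $C$ does not depend on the elapsed time, the temperature, the energy
barrier or $N$.

\section{Introduction}
The lifetime of the magnetization of a nanoparticle decides whether the
particle can store information. This lifetime grows exponentially with
the ratio of energy barrier to temperature \cite{brown,braun}. Hence, its
simulation takes very many steps, and a small error per step does not by
itself imply a small error in the result.

Hinzke and Nowak \cite{hinzke} simulated a Co particle with two methods,
Langevin dynamics for precessional switching and time quantified Monte
Carlo \cite{nowak} for thermal activation at high damping. They checked
the latter by comparing the slope of an Arrhenius plot with the
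Stoner-Wohlfarth barrier. Here we give one method for both regimes and any
damping. We prove that it yields the correct barrier exactly, and the
correct prefactor to second order in the time step, whatever the size,
shape and reversal mode of the particle. We first introduce the model, the
equation of motion and the method, and estimate the error of one step.
Then we treat precessional reversal and, finally, thermally activated
reversal, where the main results are
Eqs.~(\ref{e:curve})--(\ref{e:main}). The work is analytical throughout.

\section{Spin Model}
We consider $N$ classical moments of size $\mu_s$, with unit directions
$x=(x_1,\dots,x_N)$ and energy
\begin{equation}
{\cal H}=-\mu_s{\mathbf B}\cdot\sum_i x_i
-\frac12\sum_{i,j}x_i\cdot{\mathsf J}_{ij}x_j ,
\end{equation}
where the ${\mathsf J}_{ij}={\mathsf J}_{ji}^{\sf T}$ are arbitrary real
$3\times3$ matrices. In the model of \cite{hinzke}, ${\mathsf J}_{ij}$ is
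the sum of the nearest neighbor exchange $J$ and a dipolar tensor of
strength $w$, and ${\mathsf J}_{ii}=2d_ze_ze_z^{\sf T}$ is the
anisotropy. We fix an energy
\begin{equation}
\Lambda\ge \kB T+\mu_s|{\mathbf B}|+\max_i\sum_j\|{\mathsf J}_{ij}\| .
\end{equation}
For the Co particle of \cite{hinzke} one can take
$\Lambda\approx6J\approx4\cdot10^{-20}$~J. The size enters only through a
dipolar contribution of order $w\log N$, with $w/J\approx5\cdot10^{-4}$.

We use the reduced quantities $U={\cal H}/\kB T$,
$b_i=\mu_s{\mathbf B}/\kB T$, $A={\mathsf J}/\kB T$ and
$\lambda=\Lambda/\kB T\ge1$, and define
\begin{equation}
\Gamma=2\lambda+A,\qquad F(x)=b+\Gamma x .
\end{equation}
Thus $F_i$ is the effective field plus a term $2\lambda x_i$ which exerts
no torque. The eigenvalues of $\Gamma$ and the lengths $|F_i|$ lie in
$[\lambda,3\lambda]$. The Boltzmann distribution is
$d\pi\propto e^{-U}dx$, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$
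refer to $L^2(\pi)$.

\section{Stochastic Landau-Lifshitz Equation}
\label{s:llg}
The moments obey the Stratonovich equation
\begin{equation}
\dot x_i=-\frac{\gamma}{(1+\alpha^2)\mu_s}\,
x_i\times(H_i+\alpha\,x_i\times H_i),\qquad
H_i=\zeta_i-\frac{\partial{\cal H}}{\partial x_i},
\label{e:llg}
\end{equation}
with damping $\alpha>0$ and white noise $\zeta$ of strength
$2\alpha\kB T\mu_s/\gamma$. Its usual integrators, the Heun scheme
\cite{garcia} and the semi-implicit schemes \cite{mentink}, are of first
order for thermal averages and in general do not preserve $\pi$. Exact
samplers of finite expected cost have recently been given for general
diffusions \cite{blanchet}. They rest on uniform ellipticity, which
degenerates as $T\to0$.

We set
\begin{equation}
D=\frac{\alpha\gamma\kB T}{(1+\alpha^2)\mu_s},\qquad
\omega=\lambda D=\frac{\alpha\gamma\Lambda}{(1+\alpha^2)\mu_s},\qquad
\eps=\omega\Delta t .
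\end{equation}
Note that $\omega$ stays finite as $T\to0$. In all derivations time is
measured in units of $1/D$, so that the step is $s=D\Delta t$ and
$\eps=\lambda s$. With $a=1/\alpha$, observables evolve by $e^{-t\cL}$
\cite{brown}, where
\begin{equation}
\cL=-\sum_i\big[\Delta_i+(F_i+a\,F_i\times x_i)\cdot\nabla_i\big]
\label{e:gen}
\end{equation}
and $\nabla_i,\Delta_i$ act on the $i$th sphere. The damping part,
obtained by putting $a=0$, is called $L$. Integration by parts gives
\begin{equation}
\langle v,\cL u\rangle=\sum_i\int\nabla_iv\cdot
(\nabla_iu+a\,x_i\times\nabla_iu)\,d\pi .
\label{e:form}
\end{equation}

We will need two regularity estimates which are uniform in $N$ and $T$.
Let $X_\mu$ be the $3N$ components of the operators $x_i\times\nabla_i$,
and let $X^ju$ be the array of all $j$-fold derivatives, with its
Euclidean norm. Then $|Xu|=|\nabla u|$, and every $X_\mu$ commutes with
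the Laplacians. We put
\begin{equation}
[u]_m=\sum_{j=1}^m\lambda^{-j/2}\|X^ju\|,\qquad \|u\|_m=\|u\|+[u]_m .
\end{equation}
These norms measure smoothness on the thermal angle $\lambda^{-1/2}$.
Unless stated otherwise, positive constants $C,c$ depend only on $\alpha$;
all orders of derivatives will be bounded. With
$u^{(l)}=(\cL/\lambda)^lu$ the estimates are
\begin{gather}
\|\cL u\|_m\le C\lambda\,[u]_{m+2},\label{e:upper}\\
[u]_{2m}\le C\Big([u]_1+\sum_{l=1}^m\|u^{(l)}\|\Big)
\le C\sum_{l=0}^m[u^{(l)}]_1 .\label{e:lower}
\end{gather}

To derive them, note from Eq.~(\ref{e:form}) that
$\cL u=-{\rm div}\,V+\nabla U\cdot V$ with
$V_i=\nabla_iu+a\,x_i\times\nabla_iu$. The Ricci tensor of a product of
unit spheres is the identity, so Bochner's formula reads
\begin{equation}
\|\cL u\|^2=\int\big[{\rm tr}(\nabla V\nabla V)+|V|^2
+\nabla^2U(V,V)\big]d\pi .
\label{e:bochner}
\end{equation}
The Hessian $\nabla^2U$ has operator norm at most $2\lambda$, and
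$|\nabla V|\le C(|X^2u|+|Xu|)$. This is Eq.~(\ref{e:upper}) for $m=0$.

Next, write the drift part of $\cL$ as $\sum_\mu\beta_\mu X_\mu$, where
$\beta_i=-x_i\times(F_i+aF_i\times x_i)$. Each $\beta_i$ is a sum of fixed
polynomials in $(x_i,x_j)$ with coefficients of size $\|A_{ij}\|$, and of
one in $x_i$ with coefficients of size $|b_i|$. For $l\ge1$, regard
$X^l\beta_\mu$ as a matrix with column index $\mu$. Its absolute row and
column sums are at most $C\lambda$, and hence so is its operator norm.
Moreover $|\beta_i|\le C\lambda$, and a nonzero commutator $[X_\mu,X_\nu]$
is, up to sign, another $X$ on the same site. The product rule therefore
gives
\begin{equation}
\|(X^j\cL-\cL X^j)u\|\le C\lambda\sum_{l=1}^j\|X^lu\| .
\label{e:comm}
\end{equation}
Together with the case $m=0$, applied to $X^ju$, this proves
Eq.~(\ref{e:upper}).

Finally, for $j\ge1$, Eq.~(\ref{e:form}) yields
\[
\|X^{j+1}u\|^2=\langle LX^{j-1}u,X^{j-1}\cL u\rangle
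-\langle X^ju,(X^j\cL-\cL X^j)u\rangle .
\]
By Eqs.~(\ref{e:upper}) and (\ref{e:comm}) it follows that
$[u]_{j+1}\le C([u]_j+\|u^{(1)}\|_{j-1})$. Induction, with
$[v]_1^2\le\|v\|\,\|v^{(1)}\|$, gives the first part of
Eq.~(\ref{e:lower}). The second part follows from
$\|u^{(l)}\|^2\le C[u^{(l)}]_1[u^{(l-1)}]_1$, again by
Eq.~(\ref{e:form}).

\section{Monte Carlo Method with an Auxiliary Field}
Nowak, Chantrell and Kennedy \cite{nowak} attached a physical time to
heat-bath trials within a small cone. Their method has no precession and
can fail at low damping \cite{chubykalo}. Cheng {\it et al.}\
\cite{cheng} added a precessional move and matched the Fokker-Planck
coefficients in the limit of a vanishing cone; for long-range forces see
\cite{hinokihara}. Gao {\it et al.}\ \cite{gao} proved for a Metropolis
algorithm without precession a mean square error of at most
$C_1\sqrt{\Delta t}\,e^{C_2t}$, with constants depending on $N$ and $T$.
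Fathi and Stoltz \cite{fathi} obtained transport coefficients of a fixed
reversible diffusion to second order, using rejections. None of these
works bounds the error uniformly in $t$, $T$ and $N$.

Let $h=s/2$ and $k=1+2/h$. One time step of our method consists of the
following moves.
\begin{enumerate}
\item Draw a Gaussian field $G=(G_1,\dots,G_N)$ with mean $F(x)$ and
covariance $\Gamma$.
\item For every $i$, draw an independent standard Gaussian vector $\xi$
and put
\begin{equation}
q=x_i+\frac{G_i}{k}+\frac{\xi}{\sqrt k},\qquad n=\frac{q}{|q|},\qquad
x_i'=2(n\cdot x_i)n-x_i .
\label{e:turn}
\end{equation}
In the exceptional case $|G_i|>k/2$, draw $x_i'$ instead from the density
$\propto e^{G_i\cdot x_i'}$, which is done by inversion. The new $x_i$ is
$x_i'$ rotated about $G_i$ by the angle $ah|G_i|$.
\item With the new spins, replace $G$ by $2F(x)-G$.
\item Repeat move 2 with fresh noise.
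\end{enumerate}
Several ingredients are known. Move 1 is a Hubbard-Stratonovich
transformation \cite{hubbard}, used for parallel sampling in
\cite{martens}. Move 3 and the half turn in Eq.~(\ref{e:turn}) are
overrelaxation moves \cite{adler,creutz}. Besse \cite{besse} reflected an
auxiliary field to obtain second order for the nonlinear Schr\"odinger
equation. What is new is their combination into an integrator for
Eq.~(\ref{e:llg}), and its error bounds.

The distribution $\pi$ is invariant for every $\Delta t$. Indeed, if $x$
has law $\pi$, then since $|x|^2=N$ the pair $(x,G)$ has the law
\begin{equation}
d\tilde\pi\propto\exp\big[G\cdot x
-\tfrac12(G-b)\cdot\Gamma^{-1}(G-b)\big]\,dx\,dG .
\end{equation}
Given $G$, the spins are independent with densities
$\propto e^{G_i\cdot x_i}$. Given also $q$, the density of $x_i$ is
$\propto e^{kq\cdot x_i}$. The half turn about $q$ is an involution which
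preserves this density, so it satisfies detailed balance. The exceptional
move and the rotation also preserve $e^{G_i\cdot x_i}$. Move 3 reflects a
Gaussian about its mean. Hence, every move preserves $\tilde\pi$.

A step needs two evaluations of $F$ and one Gaussian field. On a lattice
all three are obtained by fast Fourier transformation. For the Gaussian
field we use circulant embedding \cite{wood}. We place the particle in a
periodic box of twice its edge lengths, and choose $\Lambda$ to bound the
row sums of the periodic coupling as well. Then $\Gamma$ is a principal
submatrix of a positive block-circulant matrix, whose square root is
computed once in Fourier space. For a particle filling a fixed fraction of
the box, a step costs $O(N\log N)$. The dipolar field is exact, whereas
its Fourier evaluation is an approximation in single-spin algorithms
\cite{hinzke}.

From now on we assume $\eps\le c$. In particular $h$ is small.

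\section{One Spin in a Frozen Field}
\label{s:one}
In this section $x$ is one spin, $G$ is a fixed vector and $g=1+|G|$.
Norms refer to the density $\propto e^{G\cdot x}$, and
$L=-\Delta-G\cdot\nabla$. Section~\ref{s:llg} applies with $\lambda=g$.
Let $Qu(x)=\E[u(x')|x]$ describe move 2 before the rotation, and let
$\phi(L)=\min(hL,1)$. We show that, uniformly in $G$,
\begin{gather}
{\rm Var}(u)\le Cg^{-1}\|\nabla u\|^2,\label{e:gap}\\
\|(Q-e^{-hL})u\|\le Ch^3\|L^3u\|,\label{e:cons}\\
\|(1+c\phi(L))^{1/2}Qu\|\le\|u\| .\label{e:smooth}
\end{gather}

We begin with Eq.~(\ref{e:gap}), following the method of \cite{bakry}.
Expanding $\|\nabla u+\frac12u\nabla(G\cdot x)\|^2\ge0$ and integrating by
parts gives
\begin{equation}
\|\nabla u\|^2\ge
\big\langle u,\big(\tfrac14|G\times x|^2-G\cdot x\big)u\big\rangle .
\label{e:hardy}
\end{equation}
For $|G|\ge100$ the bracket is at least $|G|/2$ outside the cap of radius
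$4|G|^{-1/2}$ about the field direction, and at least $-|G|$ inside. On
the cap the density varies by at most a factor $e^8$. If we subtract from
$u$ its mean on the cap, the Poincar\'e inequality of the cap bounds the
integral of $|G|u^2$ over it by $C\|\nabla u\|^2$. Equation
(\ref{e:hardy}) then bounds the rest. For $|G|<100$ the density is
comparable to the uniform one. This proves Eq.~(\ref{e:gap}).

If $|G|>k/2$, then $Q$ projects onto the constants. In that case
Eq.~(\ref{e:smooth}) is trivial, and Eq.~(\ref{e:cons}) holds because
$hL\ge c$ on functions of mean zero. So let $|G|\le k/2$.

For Eq.~(\ref{e:cons}) we may assume that $u$ has mean zero. Fix $x$,
write $\psi(n)=u(x')$, and put $\Psi(q)=\kappa(|q|)\psi(n)$ with a smooth
cutoff $\kappa$ which is 0 below $1/8$ and 1 above $1/4$. Since $|q|<1/4$
has probability at most $Ce^{-ck}$, the cutoff changes $Qu$ by at most
$Ce^{-ck}\|u\|$ in norm. The vector $q_t=x+tG+\sqrt t\,\xi$ has the law of
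a Brownian motion with generator $\cD=G\cdot\partial_q+\frac12\Delta_q$.
Therefore
\begin{equation}
\E\Psi(q_{1/k})=\Big(1+\frac{\cD}{k}+\frac{\cD^2}{2k^2}\Big)\Psi(x)
+\frac12\int_0^{1/k}(k^{-1}-t)^2\,\E\cD^3\Psi(q_t)\,dt .
\label{e:taylor}
\end{equation}
In polar coordinates about $x$ we have
$\psi(\theta,\varphi)=u(\vartheta,\varphi)$ with $\vartheta=2\theta$, so
that
\[
\Delta\psi=4\Delta u+2\tan\theta\,\partial_\vartheta u
-\cos^{-2}\theta\;\partial_\varphi^2u .
\]
At the pole this gives $\Delta\psi=4\Delta u$,
$\nabla\Delta\psi=8\nabla\Delta u+4\nabla u$ and
$\Delta^2\psi=16\Delta^2u+8\Delta u$. Writing $G=G_\parallel x+G_\perp$,
we find at $q=x$ that $\cD\Psi=-2Lu$ and
\begin{align*}
(G\cdot\partial_q)^2\Psi&=4\nabla^2u(G_\perp,G_\perp)
-4G_\parallel G_\perp\cdot\nabla u,\\
G\cdot\partial_q\Delta_q\Psi&=-8G_\parallel\Delta u
+8G_\perp\cdot\nabla\Delta u+4G_\perp\cdot\nabla u,\\
\tfrac14\Delta_q^2\Psi&=\tfrac14(\Delta^2\psi+2\Delta\psi)
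=4\Delta^2u+4\Delta u .
\end{align*}
On the other hand, the Hessian of $G\cdot x$ is $-G_\parallel$ times the
identity, which gives
\[
L^2u=\Delta^2u+2G_\perp\cdot\nabla\Delta u-2G_\parallel\Delta u
+\nabla^2u(G_\perp,G_\perp)-G_\parallel G_\perp\cdot\nabla u .
\]
Hence $\cD^2\Psi=4(L^2-L)u$. The first term on the right of
Eq.~(\ref{e:taylor}) is thus
\[
u-\Big(\frac2k+\frac2{k^2}\Big)Lu+\frac2{k^2}L^2u .
\]
By the choice $k=1+2/h$, the two coefficients are $h+O(h^3)$ and
$h^2/2+O(h^3)$. With Eq.~(\ref{e:gap}), this expression differs from
$e^{-hL}u$ by at most $Ch^3\|L^3u\|$.

For the remainder write $q=rn$ and let $X_n=n\times\nabla_n$. Then
\[
\cD=(G\cdot n)\partial_r+r^{-1}(n\times G)\cdot X_n
+\tfrac12\big(\partial_r^2+2r^{-1}\partial_r+r^{-2}X_n\cdot X_n\big).
\]
Give weight one to $X_n$ and to $n\times G$, and weight two to any other
factor linear in $G$. Each $\cD$ raises the weight by at most two, so
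\begin{equation}
|\cD^3\Psi|\le C\sum_{j=0}^6\big(|G\times n|+\sqrt g\big)^{6-j}
|X^ju|(x') .
\label{e:point}
\end{equation}
By detailed balance, with $1/t$ in place of $k$, we can write
$q_t=x'+tG+\sqrt t\,\xi'$, where $(x',\xi')$ has the same law as
$(x,\xi)$. On the support of $\Psi$ this gives
$|G\times n|\le8(|G\times x'|+\sqrt g\,|\xi'|)$. Furthermore,
Eq.~(\ref{e:hardy}) implies
$\|\,|G\times x|v\|\le2\|Xv\|+2\sqrt g\|v\|$. Applying this to the arrays
$(G\times x)^{\otimes(l-1)}\otimes X^ju$ shows, by induction on $l$, that
\[
\big\|\,|G\times x|^lX^ju\big\|\le Cg^{(l+j)/2}\|u\|_{l+j}.
\]
The remainder in Eq.~(\ref{e:taylor}) therefore has norm at most
$Ch^3g^3\|u\|_6$. By Eqs.~(\ref{e:lower}) and (\ref{e:gap}) this is at
most $Ch^3\|L^3u\|$, and Eq.~(\ref{e:cons}) follows.

For Eq.~(\ref{e:smooth}) we split a function into a smooth and a small
part; related splittings are used in \cite{lebeau,transfer}. The mean
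$x+G/k$ of $q$ has a length between $1/2$ and $3/2$, and its direction
$n_0$ is within $30^\circ$ of $x$. So $n$ has density at least $ck$ on a
cap of radius $ck^{-1/2}$ about $n_0$. The map $n\mapsto x'$ doubles the
polar angle and is uniformly bi-Lipschitz up to $45^\circ$. Hence $x'$ has
density at least $c/h$ on a cap of radius $c\sqrt h$, whose center depends
on $x$ with a bounded derivative.

Let $\bar u(x)$ be the average of $u$ against a smooth normalized bump on
this cap. The bump, and $\sqrt h$ times its $x$-gradient, are bounded by
$C$ times the density of $x'$. Their integrals are 1 and 0, respectively.
The Cauchy-Schwarz inequality gives
\[
|\bar u-Qu|^2+h|\nabla\bar u|^2\le C\,{\rm Var}(u(x')|x).
\]
Since $\phi(L)\le1$ and $\phi(L)\le hL$, integration over $x$ yields
$\|\phi(L)^{1/2}Qu\|^2\le C(\|u\|^2-\|Qu\|^2)$. This is
Eq.~(\ref{e:smooth}).

\section{Error of One Time Step}
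We return to $N$ spins. Norms of functions of $(x,G)$ refer to
$\tilde\pi$, with derivatives taken at fixed $G$. Let $\cL_G$ be the
operator (\ref{e:gen}) with $F$ replaced by $G$, and let $L_G=\sum_iL_i$
be its damping part. Move 2 acts on functions as $W=R\prod_iQ_i$. The
rotation $R$ is unitary, commutes with all $Q_i$ and $L_i$, and satisfies
$e^{-h\cL_G}=Re^{-hL_G}$. Move 3 acts as a unitary involution $\sigma$
which fixes functions of $x$. The full step is
\begin{equation}
Pu=\E[W\sigma Wu\,|\,x].
\end{equation}
Since $\cL_G$ is affine in $G$, every $u=u(x)$ satisfies
\begin{equation}
\E[\cL_Gu|x]=\cL u,\qquad (1+\sigma)\cL_Gu=2\cL u .
\label{e:affine}
\end{equation}

Our aim is to bound the error of a step in terms of the dissipation
\[
\delta(v)^2=\|v\|^2-\|P^*v\|^2,
\]
because this quantity can be summed over arbitrarily many steps. We show
that, for $v\in L^2(\pi)$ and smooth $u$,
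\begin{gather}
|\langle v,(P-1+s\cL-\tfrac12s^2\cL^2)u\rangle|
\le C\eps^{5/2}\delta(v)\,[u]_{12},\label{e:key}\\
|\langle v,s\cL u\rangle|\le C\eps^{1/2}\delta(v)\,[u]_2 .\label{e:key2}
\end{gather}

First, we control the random field strengths $g_i=1+|G_i|$. Given $x$, the
vector $G_i$ is Gaussian with a mean of length in $[\lambda,3\lambda]$ and
covariance at most $3\lambda$. In particular $|G_i|<\lambda/2$ has
probability at most $Ce^{-c\lambda}$. Thus
$\E[g_i^{2\nu}|x]\le C\lambda^{2\nu}$ for $\nu=-1,1,2$. Let $p(x,G)$ be
smooth in $x$ and a polynomial of bounded degree in $G$. The $L^4$ norm of
such a Gaussian polynomial is at most a constant times its $L^2$ norm, in
any dimension \cite{janson}. Hence
\begin{equation}
\E[g_i^\nu p^2|x]\le C\lambda^\nu\,\E[p^2|x],\qquad \nu=-1,1,2 .
\label{e:poly}
\end{equation}
For $\cL_G$ the spins are uncoupled. Equations (\ref{e:bochner}) and
(\ref{e:comm}) then involve, in place of $\lambda$, the factor $g_i$ of a
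site that is differentiated. Equation (\ref{e:poly}) turns it back into
$\lambda$, which gives the first of the bounds
\begin{equation}
\|\cL_Gp\|_m+\|L_Gp\|_m\le C\lambda[p]_{m+2},\qquad
\|\sigma p\|_m\le C\|p\|_m .
\label{e:ext}
\end{equation}
For the second, differentiate $p(x,2F(x)-G)$. Each $X_\mu$ acts on the
first argument, or produces $2(X_\mu x)\cdot\Gamma\partial_G$, or acts on
a factor $Xx$ produced earlier. The matrices $X^lx$ have bounded operator
norm. Each $\Gamma\partial_G$ costs at most $C\sqrt\lambda$, since the
Hermite expansion gives
$\E[|\Gamma\partial_Gp|^2|x]\le\|\Gamma\|\deg(p)\,\E[p^2|x]$.

Second, we extend Eq.~(\ref{e:cons}) to all spins. Fix $G$, and let $\E_i$
average over spin $i$. We use the orthogonal decomposition \cite{efron}
\[
p=\sum_{I\subset\{1,\dots,N\}}p_I,\qquad
p_I=\prod_{i\in I}(1-\E_i)\prod_{i\notin I}\E_i\,p .
\]
It is respected by all $Q_i$ and $L_i$. Replacing the contractions $Q_i$,
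$i\in I$, by $e^{-hL_i}$ one at a time, we get
\[
\|(W-e^{-h\cL_G})p_I\|^2\le Ch^6\Big(\sum_{i\in I}\|L_i^3p_I\|\Big)^2
\le Ch^6|I|\,\|L_G^3p_I\|^2,
\]
because $\sum_iL_i^6\le L_G^6$. The sum over $I$ of the last expression is
$Ch^6\sum_i\|(1-\E_i)L_G^3p\|^2$. By Eqs.~(\ref{e:gap}) and
(\ref{e:poly}), its average over $G$ is at most
$Ch^6\lambda^{-1}\|XL_G^3p\|^2$. Put $Z=-h\cL_G+\frac12h^2\cL_G^2$.
Taylor's formula for $e^{-h\cL_G}$ and Eq.~(\ref{e:ext}) now give
\begin{equation}
\|(W-1-Z)p\|\le C\eps^3[p]_7 .
\label{e:half}
\end{equation}

Third, we combine the two half steps. Since $\sigma u=u$, and since
$\sigma$ does not change averages at fixed $x$,
\[
(P-1)u=\E[Y|x],\qquad Y=(W-1)\big(2u+\sigma(W-1)u\big).
\]
We apply Eq.~(\ref{e:half}) to $p=u$ and to $p=\sigma Zu$, and drop the
terms of order $h^3$ and $h^4$ by Eq.~(\ref{e:ext}). This gives
$\|Y-Y_0\|\le C\eps^3[u]_{12}$, where, by Eq.~(\ref{e:affine}),
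\begin{equation}
Y_0=-2h\cL_Gu+h^2\cL_G(1+\sigma)\cL_Gu
=-s\cL_G\big(u-\tfrac12s\cL u\big).
\label{e:second}
\end{equation}
Thus $\E[Y_0|x]=(-s\cL+\frac12s^2\cL^2)u$. Moreover, $Y$, $Y_0$ and
$\cL_Gu$ all have mean zero at fixed $G$, so in scalar products with them
$v$ may be replaced by $v-\E[v|G]$. Equations (\ref{e:key}) and
(\ref{e:key2}) therefore follow once we have shown that
\begin{equation}
\|v-\E[v|G]\|\le C\eps^{-1/2}\delta(v).
\label{e:diss}
\end{equation}

To prove this, take the tensor product of Eq.~(\ref{e:smooth}) over all
spins and use $\prod_i(1+c\phi(L_i))\ge1+c\phi(L_G)$. It follows that
$(1+c\phi(L_G))^{1/2}W$ is a contraction, and so is its adjoint. Hence
\[
\|P^*v\|^2\le\|W^*v\|^2\le\langle v,(1+c\phi(L_G))^{-1}v\rangle ,
\]
which implies $\langle v,\phi(L_G)v\rangle\le C\delta(v)^2$. Cutting the
spectrum of $L_G$ at $1/h$, we obtain $v=v_1+v_2$ with
$h\|\nabla v_1\|^2+\|v_2\|^2\le C\delta(v)^2$.

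Let $\bar v=\E[v_1|x]$. The logarithmic $x$-derivative of the Gaussian
density of $G$ is $G-F$, and $\E[v\,(G-F)|x]=0$. So $\nabla\bar v$ is the
tangential part of $\E[\nabla v_1-v_2(G-F)|x]$. Since
$|\E[v_2(G-F)|x]|^2\le\|\Gamma\|\,\E[v_2^2|x]$ and $h\lambda\le1$, we
arrive at
\begin{equation}
\|v-\bar v\|^2+h\|\nabla\bar v\|^2\le C\delta(v)^2 .
\label{e:vbar}
\end{equation}
The spins are independent at fixed $G$, so Eq.~(\ref{e:gap}) gives
\[
\|\bar v-\E[\bar v|G]\|^2\le C\sum_i\E\big[g_i^{-1}|\nabla_i\bar v|^2\big]
\le C\lambda^{-1}\|\nabla\bar v\|^2 .
\]
The last two inequalities prove Eq.~(\ref{e:diss}).

\section{Precessional Reversal}
Switching above the coercive field starts far from equilibrium and lasts a
limited time. A cone algorithm cannot follow the damped motion as $T\to0$
at fixed $\Delta t$, since its cone shrinks like $\sqrt T$. For the
present method, any initial configuration $x$ and any smooth observable
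$u$ satisfy
\begin{equation}
|P^nu(x)-e^{-ns\cL}u(x)|\le C'(\omega\Delta t)^2,\qquad n\Delta t\le t .
\label{e:prec}
\end{equation}
Here $C'$ depends on $\alpha$, $N$, $u$ and $\omega t$, but not on the
temperature.

Indeed, Eqs.~(\ref{e:taylor}) and (\ref{e:point}) bound
$(Q_i-1+hL_i-\frac12h^2L_i^2)u$ pointwise by $C(hg_i)^3\|u\|_{C^6}$. For
the exceptional move this bound is trivial, and the rotations have an
expansion of the same kind. We multiply these finitely many expansions.
The remainders are bounded by $\eps^3$ times polynomials in $|G|/\lambda$,
whose moments are bounded. By Eq.~(\ref{e:second}) we get
$|(P-e^{-s\cL})u|\le C'\eps^3\|u\|_{C^m}$ for some $m$. The drift and
noise vector fields of $\cL/\lambda$ are bounded, with all derivatives,
uniformly in $T$. The same therefore holds for $e^{-js\cL}u$ as long as
$j\eps\le\omega t$. Adding the errors of the $n$ steps in the usual way
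\cite{milstein} gives Eq.~(\ref{e:prec}).

The constant obtained in this way grows exponentially with $\omega t$.
Hence, thermal activation requires a different argument.

\section{Thermally Activated Reversal}
Our first main result concerns the whole time evolution. For
$\omega\Delta t\le c$ and every smooth observable $u$,
\begin{equation}
\sup_{n\ge0}\|P^nu-e^{-ns\cL}u\|\le C(\omega\Delta t)^2\,\|u\|_{14}.
\label{e:curve}
\end{equation}
The second concerns relaxation times. Let $f$ be smooth with mean zero and
$\|f\|=1$, and put $K=\|f\|_{14}$. In physical units, its exact and its
simulated relaxation time are the areas under the correlation functions,
\[
\tau=\frac1D\int_0^\infty\langle f,e^{-t\cL}f\rangle\,dt,\qquad
\tau_\Delta=\Delta t\Big(\frac12+\sum_{n\ge1}\langle f,P^nf\rangle\Big).
\]
For $\omega\Delta t\le c$ they satisfy
\begin{equation}
|\tau_\Delta-\tau|\le C(\omega\Delta t)^2\Big(\tau+\frac{K^2}{\omega}\Big)
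\le CK^4(\omega\Delta t)^2\,\tau .
\label{e:tau}
\end{equation}
In both results $C$ and $c$ depend on $\alpha$ only. Nothing is assumed
about the energy landscape.

Before proving them, we apply them to switching. Let
$M_z=N^{-1}\sum_ix_i^z$, and let $\chi$ be a smooth step which rises from
0 to 1 on an interval $(M_-,M_+)$. Then $u=\chi(M_z)$ records whether the
particle is still unswitched. Let $\pi_-$, $\pi_0$ and $\pi_+$ be the
equilibrium probabilities that $M_z$ lies below, inside and above this
interval. We require only $\pi_0\le\min(\pi_-,\pi_+)$, which says that the
interval separates two magnetization states.

We start the particle from the distribution $\propto u\,d\pi$, that is, in
local equilibrium in the upper state. The switching curve is the mean of
$u$ as a function of time. Its characteristic time is $\tau$, with $f$ the
centered and normalized $u$. For an exponential curve this is the decay
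time.

Since $|X^jM_z|\le C$, we have $[u]_{14}\le C_\chi\sqrt{\pi_0}$, where
$C_\chi$ denotes constants depending only on $\alpha$ and $\chi$. Also
$\pi_+\le\|u\|^2\le\int u\,d\pi$ and
${\rm Var}(u)\ge\frac12\min(\pi_-,\pi_+)$. Hence
$\|u\|_{14}\le C_\chi\|u\|$ and $K\le C_\chi$. Taking the scalar product
with the initial density $u/\int u\,d\pi$ in Eq.~(\ref{e:curve}), we see
that the error of the switching curve is at most
$C_\chi(\omega\Delta t)^2$ at all times, however small $\pi_+$ is.
Equation (\ref{e:tau}) gives
\begin{equation}
\Big|\frac{\tau_\Delta}{\tau}-1\Big|\le C_\chi(\omega\Delta t)^2 .
\label{e:main}
\end{equation}

Let us now prove Eq.~(\ref{e:curve}). Write $u_t=e^{-t\cL}u$ and
$I_j=[js,(j+1)s]$. The second-order Taylor remainder of $e^{-s\cL}u$ is
$-\frac12\int_0^s(s-t)^2\cL^3u_t\,dt$. We estimate it by
Eqs.~(\ref{e:key2}) and (\ref{e:upper}). With Eq.~(\ref{e:key}) this gives
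\[
|\langle v,(P-e^{-s\cL})u_{js}\rangle|
\le C\eps^{5/2}\delta(v)\sup_{t\in I_j}[u_t]_{12}.
\]
We insert this into the identity
\[
\langle v,(P^n-e^{-ns\cL})u\rangle
=\sum_{j<n}\big\langle (P^*)^{n-1-j}v,(P-e^{-s\cL})u_{js}\big\rangle .
\]
The dissipations telescope, $\sum_j\delta((P^*)^jv)^2\le\|v\|^2$. By the
Cauchy-Schwarz inequality,
\begin{equation}
\|(P^n-e^{-ns\cL})u\|^2\le C\eps^5\sum_{j\ge0}\sup_{t\in I_j}[u_t]_{12}^2 .
\label{e:sum}
\end{equation}
For any smooth $y$, Eq.~(\ref{e:form}) gives
$2\int_0^\infty\|Xy_t\|^2dt\le\|y\|^2$. Consequently
\[
\eps\sum_j\sup_{t\in I_j}[y_t]_1^2
\le2\int_0^\infty\big(\|Xy_t\|^2+s^2\|X\cL y_t\|^2\big)dt
\le\|y\|^2+s^2\|\cL y\|^2 .
\]
We use this for $y=u^{(0)},\dots,u^{(6)}$. By Eqs.~(\ref{e:lower}) and
(\ref{e:upper}), the sum in Eq.~(\ref{e:sum}) is at most
$C\eps^{-1}\|u\|_{14}^2$. This proves Eq.~(\ref{e:curve}).

For Eq.~(\ref{e:tau}) we return to the time unit $1/D$. The measure $\pi$
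satisfies a Poincar\'e inequality with some finite constant, whose size
plays no role. By Eqs.~(\ref{e:form}) and (\ref{e:vbar}), $e^{-s\cL}$ and
$P$ are then strict contractions on functions of mean zero. So we can
define
\[
y=\cL^{-1}f,\qquad v=s(1-P^*)^{-1}f,\qquad z=y+\tfrac12sf .
\]
These definitions give
\[
\tau=\|Xy\|^2,\qquad \langle f,z\rangle=\tau+\tfrac s2,\qquad
\langle v,f\rangle=\tau_\Delta+\tfrac s2,\qquad
\delta(v)^2=2s\tau_\Delta ,
\]
and $(s\cL-\frac12s^2\cL^2)z=sf-\frac14s^3\cL^2f$. Since
$\langle v,(1-P)z\rangle=s\langle f,z\rangle$, we obtain the identity
\[
s(\tau_\Delta-\tau)=\langle v,(P-1+s\cL-\tfrac12s^2\cL^2)z\rangle
+\tfrac14s^3\langle v,\cL^2f\rangle .
\]
Put $\tau'=\tau+K^2/\lambda$. By Eqs.~(\ref{e:lower}) and (\ref{e:upper}),
both $[z]_{12}$ and $\lambda^{-2}[\cL f]_2$ are at most
$C(\tau'/\lambda)^{1/2}$. Equations (\ref{e:key}) and (\ref{e:key2})
therefore yield
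\[
|\tau_\Delta-\tau|\le C\eps^2(\tau_\Delta\tau')^{1/2}.
\]
This implies $\tau_\Delta\le C\tau'$, and then the first inequality in
Eq.~(\ref{e:tau}). The second follows from
$1=\langle f,\cL y\rangle\le C\|Xf\|\,\|Xy\|\le CK\sqrt{\lambda\tau}$.

The results have the following limits. The constants are not evaluated,
and they are not claimed to be uniform as $\alpha\to0$. The time $\tau$ is
the area under the normalized switching curve, while \cite{hinzke}
averages the switching times of runs started fully aligned. The step must
be small compared with $1/\omega$, which is about 14~fs for Co at
$\alpha=4$, so a long lifetime still requires many steps.

The step, however, need not be reduced as the temperature falls or the
barrier grows. Suppose that the equation of motion obeys an Arrhenius law
$\tau=\tau_0\exp(\Delta E/\kB T)$, by coherent rotation \cite{brown},
nucleation \cite{braun} or any other mechanism. By Eq.~(\ref{e:main}), at
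fixed small $\Delta t$ the quantity $\kB T\ln(\omega\tau_\Delta)$ tends to
exactly $\Delta E$ as $T\to0$, and the simulated prefactor equals
$\tau_0\,[1+O((\omega\Delta t)^2)]$ along the entire Arrhenius plot.

\begin{thebibliography}{99}
\bibitem{brown} W. F. Brown, Phys. Rev. {\bf 130}, 1677 (1963).
\bibitem{braun} H.-B. Braun, Phys. Rev. Lett. {\bf 71}, 3557 (1993).
\bibitem{hinzke} D. Hinzke and U. Nowak, {\it Simulation of Magnetization
Switching in Nanoparticle Systems}, phys. stat. sol. (a) {\bf 189}, 475
(2002).
\bibitem{nowak} U. Nowak, R. W. Chantrell, and E. C. Kennedy, Phys. Rev.
Lett. {\bf 84}, 163 (2000).
\bibitem{garcia} J. L. Garc\'{\i}a-Palacios and F. J. L\'azaro, Phys. Rev.
B {\bf 58}, 14937 (1998).
\bibitem{mentink} J. H. Mentink, M. V. Tretyakov, A. Fasolino, M. I.
Katsnelson, and Th. Rasing, arXiv:1002.1801.
\bibitem{blanchet} J. Blanchet, J. Jin, and H. Liu, arXiv:2610.11330.
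\bibitem{chubykalo} O. Chubykalo {\it et al.}, Phys. Rev. B {\bf 67},
064422 (2003).
\bibitem{cheng} X. Z. Cheng, M. B. A. Jalil, H. K. Lee, and Y. Okabe,
Phys. Rev. Lett. {\bf 96}, 067208 (2006).
\bibitem{hinokihara} T. Hinokihara {\it et al.}, arXiv:1811.00237.
\bibitem{gao} Y. Gao, K. Kirkpatrick, J. Marzuola, J. Mattingly, and K.
Newhall, arXiv:1806.05282.
\bibitem{fathi} M. Fathi and G. Stoltz, arXiv:1505.04905.
\bibitem{hubbard} J. Hubbard, Phys. Rev. Lett. {\bf 3}, 77 (1959).
\bibitem{martens} J. Martens and I. Sutskever, {\it Parallelizable
Sampling of Markov Random Fields}, Proc. AISTATS (2010).
\bibitem{adler} S. L. Adler, Phys. Rev. D {\bf 23}, 2901 (1981).
\bibitem{creutz} M. Creutz, Phys. Rev. D {\bf 36}, 515 (1987).
\bibitem{besse} C. Besse, SIAM J. Numer. Anal. {\bf 42}, 934 (2004).
\bibitem{wood} A. T. A. Wood and G. Chan, J. Comput. Graph. Stat. {\bf 3},
409 (1994).
\bibitem{bakry} D. Bakry, F. Barthe, P. Cattiaux, and A. Guillin,
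Electron. Commun. Probab. {\bf 13}, 60 (2008).
\bibitem{lebeau} G. Lebeau and L. Michel, Ann. Probab. {\bf 38}, 277
(2010).
\bibitem{transfer} {\it A direct approach to transferring Poincar\'e
inequalities from diffusions to Markov chains}, arXiv:2612.42881.
\bibitem{janson} S. Janson, {\it Gaussian Hilbert Spaces} (Cambridge
University Press, 1997), Ch.~5.
\bibitem{efron} B. Efron and C. Stein, Ann. Statist. {\bf 9}, 586 (1981).
\bibitem{milstein} G. N. Milstein and M. V. Tretyakov, {\it Stochastic
Numerics for Mathematical Physics} (Springer, 2004).
\end{thebibliography}

\end{document}
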